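\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gC}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\kC}{\mathfrak{k}_{\mathbb{C}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Omin}{\mathbb{O}_{\min}}
\newcommand{\Obar}{\overline{\mathbb{O}}_{\min}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{A short proof of bounded multiplicity\\ for minimal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi proved that irreducible representations attached to the complex minimal nilpotent orbit have bounded multiplicities on restriction to any symmetric subgroup, and likewise under tensor products. We give a short proof that uses no $\mathcal{D}$-modules, symplectic geometry or classification. By Sard's theorem, the vectors that are finite under a generic maximal compact subgroup form a finitely generated module over a Borel subalgebra of the subgroup. The number of generators bounds every multiplicity.
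\end{abstract}

\section{Statement of main results}
\label{sec:intro}

This article gives a direct proof of Kobayashi's bounded multiplicity theorems \cite[Thms.\ 3 and 4]{K1} for the smallest infinite-dimensional representations of a simple Lie group.

Real reductive groups are understood as in \cite{W}; in particular, connected semisimple groups have finite center. For such a group $G$, let $\mathcal{M}(G)$ be the category of smooth admissible Fr\'echet representations of moderate growth and finite length \cite[Chap.\ 11]{W}, and let $\Irr(G)$ be its set of irreducible objects. We call $(G,G')$ a \emph{symmetric pair} if $G'$ is open in the group of fixed points of an involution of $G$.

\begin{definition}
For $\Pi\in\mathcal{M}(G)$ and a reductive subgroup $G'$, put
\[
m(\Pi|_{G'}):=\sup_{\pi\in\Irr(G')}\dim_{\C}\Hom_{G'}(\Pi|_{G'},\pi),
\]
where homomorphisms are required to be continuous. The restriction has the \emph{bounded multiplicity property} if this number is finite.
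\end{definition}

Let $\mathcal{V}(\Pi)\subset\gC^{*}$ be the associated variety of the annihilator $\operatorname{Ann}\Pi\subset U(\gC)$, that is, the zero set of $\operatorname{gr}\operatorname{Ann}\Pi$. It is a closed finite union of nilpotent orbits. The Gelfand--Kirillov dimension of $\Pi$ is $\operatorname{DIM}(\Pi)=\frac12\dim\mathcal{V}(\Pi)$.

In the two theorems below, $G$ is a non-compact connected simple Lie group such that $\gC$ is simple. We write $\Omin$ for the minimal non-zero nilpotent orbit in $\gC^*$, and $n(\gC):=\frac12\dim\Omin$.

\begin{theorem}[Kobayashi]
\label{thm:rest}
Let $\Pi\in\Irr(G)$ satisfy $\operatorname{DIM}(\Pi)=n(\gC)$. Then $m(\Pi|_{G'})$ is finite for every symmetric pair $(G,G')$.
\end{theorem}

We regard $\Pi_1\otimes\Pi_2$ as the restriction to $\diag G$ of the completed outer tensor product $\Pi_1\boxtimes\Pi_2\in\mathcal{M}(G\times G)$.

\begin{theorem}[Kobayashi]
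\label{thm:tensor}
Let $\Pi_1,\Pi_2\in\Irr(G)$ satisfy $\operatorname{DIM}(\Pi_1)=\operatorname{DIM}(\Pi_2)=n(\gC)$. Then $m(\Pi_1\otimes\Pi_2)$ is finite.
\end{theorem}

A minimal representation, meaning one whose annihilator is the Joseph ideal, has Gelfand--Kirillov dimension $n(\gC)$. Thus \cite[Thms.\ 7 and 8]{K1} are special cases.

Section \ref{sec:back} reviews earlier work and reduces both theorems to a statement about $\Omin$. Section \ref{sec:geom} proves that statement.

\section{Background and motivation}
\label{sec:back}

\subsection{Earlier work}

The proof in \cite{K1} has two parts. The first shows that the relevant actions on $\Omin$ and $\Omin\times\Omin$ are coisotropic, by means of slices and the theory of real minimal nilpotent orbits. The second is Kitagawa's theorem \cite{Ki2} that coisotropic actions give bounded multiplicities. That theorem rests on uniformly bounded families of holonomic $\mathcal{D}$-modules \cite{Ki1}, on polynomial identities, and on Losev's work on Hamiltonian varieties. The extensions to real minimal orbits in \cite{K2,O}, which we do not treat, depend on it as well. Neither part is used here.

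The closest predecessor of our argument is the work of Aizenbud and Gourevitch \cite[Sect.\ 1]{AG}, which builds on Yamashita's criterion \cite{Y} for finite generation over a subalgebra. The idea of applying that criterion to a \emph{generic} maximal compact subgroup is theirs. They obtain bounded multiplicities under the hypothesis
\[
\dim(\mathbb{O}\cap\fb'^{\perp})\le\tfrac12\dim\mathbb{O}
\quad\text{for all orbits }\mathbb{O}\subset\mathcal{V}(\Pi),
\]
where $\fb'$ is a Borel subalgebra of $\gC'$. They verify it for Richardson orbits of $G_\C'$-spherical flag varieties, but $\Omin$ is a Richardson orbit only in type $A$. Proposition \ref{prop:crit} below is a known consequence of Yamashita's criterion (see also \cite[Sect.\ 1]{Ki2}), and we include its proof.

Our contribution is Section \ref{sec:geom}, which produces the required compact subgroup for $\Omin$ and all symmetric pairs at once, with no dimension estimate. Lemma \ref{lem:sard} there merges two familiar devices: Kleiman's generic translates \cite{Kl}, and the use of Bruhat cells in the study of the Steinberg variety \cite[Sect.\ 3.3]{CG}.

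\subsection{Notation and classical facts}

Unless it is said to be simple, $G$ is from now on any connected semisimple Lie group with finite center, and $(G,G')$ is a symmetric pair. Put $G_\C:=\operatorname{Int}\gC$, and let $G_\C'$ be its connected reductive algebraic subgroup with Lie algebra $\gC'$. The Killing form $\kappa$ identifies $\gC^*$ with $\gC$, and $\perp$ refers to $\kappa$. For a Borel subalgebra $\fb$ of $\gC$, the space $\fb^\perp$ is its nilradical.

Fix a minimal parabolic subgroup $P'$ of the identity component $G'_0$, and a Borel subalgebra $\fb'$ of $\gC'$ contained in $\mathfrak{p}'_\C$. Besides basic structure theory, we use three classical facts.

\begin{fact}[{\cite[Sects.\ 3.8 and 11.6]{W}}]
\label{fact:cas}
Every non-zero object of $\mathcal{M}(G'_0)$ has a non-zero continuous $P'$-homomorphism to a finite-dimensional representation of $P'$.
\end{fact}

By Frobenius reciprocity, this is Casselman's subrepresentation theorem in the Casselman--Wallach category.

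\begin{fact}[\cite{M,S}]
\label{fact:fin}
The identity component of the fixed point group of an algebraic involution of $G_\C$ has finitely many orbits on the flag variety of $G_\C$.
\end{fact}

\begin{fact}[{Sard's theorem, \cite[Prop.\ III.10.6]{H}}]
\label{fact:sard}
The critical values of a morphism between smooth irreducible complex varieties lie in a proper Zariski closed subset of the target.
\end{fact}

\subsection{A criterion for bounded multiplicity}

\begin{proposition}[cf.\ \cite{Y,AG}]
\label{prop:crit}
Let $\Pi\in\mathcal{M}(G)$. Suppose that some maximal compact subgroup $K$ of $G$ satisfies
\begin{equation}
\label{eqn:crit}
\mathcal{V}(\Pi)\cap\fb'^{\perp}\cap\kC^{\perp}=\{0\}.
\end{equation}
Then $m(\Pi|_{G'})<\infty$.
\end{proposition}

\begin{proof}
The space $V$ of $K$-finite vectors is dense in $\Pi$, and it is generated over $U(\gC)$ by a finite-dimensional $K$-stable subspace $V_0$. Let $V_j:=U_j(\gC)V_0$ be the standard filtration and $M:=\operatorname{gr}V$. Since $\kC V_j\subset V_j$, the finitely generated $S(\gC)$-module $M/\fb'M$ is annihilated by $\kC$, as well as by $\fb'$ and $\operatorname{gr}\operatorname{Ann}\Pi$. By \eqref{eqn:crit} and the Nullstellensatz, it is finite-dimensional. Hence there is $d$ such that $V_j=\fb'V_{j-1}+V_{j-1}$ for all $j>d$, and so
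\begin{equation}
\label{eqn:fg}
V=U(\fb')V_d.
\end{equation}

Let $\pi\in\Irr(G')$. As $G'_0$ has finite index in $G'$, Fact \ref{fact:cas} applies to $\pi|_{G'_0}$. It shows that the continuous dual of $\pi$ contains a non-zero finite-dimensional $\fb'$-submodule. By Lie's theorem, this submodule contains a $\fb'$-eigenvector $\lambda\ne0$. We claim that the linear map
\[
\Hom_{G'}(\Pi|_{G'},\pi)\to V_d^{*},\qquad T\mapsto(\lambda\circ T)|_{V_d}
\]
is injective. Suppose that the $\fb'$-eigenfunctional $\lambda\circ T$ vanishes on $V_d$. Then it vanishes on $V$ by \eqref{eqn:fg}, and on $\Pi$ by continuity. The closure of the image of $T$ is therefore a $G'$-stable subspace of $\operatorname{Ker}\lambda$. Since $\pi$ is irreducible, $T=0$.

Thus $m(\Pi|_{G'})\le\dim V_d$.
\end{proof}

No compatibility between $K$ and $G'$ is required here, and this freedom is essential. For example, if $G'$ is itself maximal compact and $\Pi$ is infinite-dimensional, then \eqref{eqn:crit} fails for $K=G'$.

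\section{Generic maximal compact subgroups}
\label{sec:geom}

Write $\Obar=\Omin\cup\{0\}$ for the closure of the minimal orbit. The geometric input for Proposition \ref{prop:crit} is the following.

\begin{theorem}
\label{thm:geom}
Suppose that $\gC$ is simple.
\begin{enumerate}
\item[{\rm(1)}]
For every symmetric pair $(G,G')$, there is a maximal compact subgroup $K$ of $G$ with $\Obar\cap\fb'^{\perp}\cap\kC^{\perp}=\{0\}$.
\item[{\rm(2)}]
For the pair $(G\times G,\diag G)$, there is a maximal compact subgroup $K$ of $G\times G$ with $(\Obar\times\Obar)\cap\fb'^{\perp}\cap\kC^{\perp}=\{0\}$.
\end{enumerate}
\end{theorem}

\subsection{Generalities: a transversality lemma}

In this subsection $G$ is semisimple. The point of the lemma is that one subgroup $K$ works for all $h$.

\begin{lemma}
\label{lem:sard}
Given finitely many Borel subalgebras $\fb_i$ of $\gC$, there is a maximal compact subgroup $K$ of $G$ such that
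\begin{equation}
\label{eqn:span}
\fb'+h(\fb'+\fb_i)+\kC=\gC
\qquad\text{for all $h\in G_\C'$ and all $i$.}
\end{equation}
\end{lemma}

\begin{proof}
Start with any maximal compact subgroup of $G$, and let $\mathfrak{l}$ be its complexified Lie algebra. Let $B'$, $B_i$ and $L$ be the connected subgroups of $G_\C$ with Lie algebras $\fb'$, $\fb_i$ and $\mathfrak{l}$. By the Bruhat decomposition and Fact \ref{fact:fin}, there are finite sets $W\subset G_\C'$ and $F_i\subset G_\C$ with
\[
G_\C'=B'WB',\qquad G_\C=B_iF_iL.
\]
Consider the finitely many morphisms
\[
\Phi_{i,w,y}\colon B'\times B'\times B_i\times L\to G_\C,
\qquad (a,a',b,l)\mapsto a\,w\,a'\,b\,y\,l,
\]
where $w\in W$ and $y\in F_i$. Since $\operatorname{Ad}(G)$ is Zariski dense in $G_\C$, Fact \ref{fact:sard} gives $g\in\operatorname{Ad}(G)$ that is not a critical value of any of them. Let $K$ be the corresponding conjugate of the initial compact subgroup, so that $\kC=g\mathfrak{l}$.

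Given $h$ and $i$, write $h=awa'$ and $h^{-1}g=byl$. Then $g=\Phi_{i,w,y}(a,a',b,l)$, so the differential of $\Phi_{i,w,y}$ at this point is surjective. Vary the four arguments in turn along
\[
e^{tY}a,\qquad a'e^{tY},\qquad e^{tY}b,\qquad le^{tY},
\]
with $Y$ in $\fb'$, $\fb'$, $\fb_i$, $\mathfrak{l}$, respectively. The image moves along
\[
e^{tY}g,\qquad he^{tY}h^{-1}g,\qquad he^{tY}h^{-1}g,\qquad ge^{tY}.
\]
After right translation by $g^{-1}$, the image of the differential is thus $\fb'+h\fb'+h\fb_i+g\mathfrak{l}$. This proves \eqref{eqn:span}.
\end{proof}

\subsection{The minimal nilpotent orbit}

Let $\gC$ be simple. The orbit $\Omin$ consists of the highest root vectors of the Borel subalgebras of $\gC$, see \cite[Sect.\ 4.3]{CM}. In particular, sending $\fb$ to its highest root line, which lies in $\fb^\perp$, maps the flag variety equivariantly onto the projectivization $\mathbb{P}(\Omin)$.

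\begin{proof}[Proof of Theorem \ref{thm:geom} (1)]
By Fact \ref{fact:fin}, $G_\C'$ has finitely many orbits on $\mathbb{P}(\Omin)$. From each orbit that contains a line orthogonal to $\fb'$, choose one such line $\ell_i$, and choose a Borel subalgebra $\fb_i$ with $\ell_i\subset\fb_i^\perp$. Take $K$ as in Lemma \ref{lem:sard}.

Suppose that $X\in\Omin$ is orthogonal to $\fb'$ and to $\kC$. Then $X\in h\ell_i$ for some $h\in G_\C'$ and some $i$, so $X$ is also orthogonal to $h(\fb'+\fb_i)$. By \eqref{eqn:span}, $X=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom} (2)]
Here $\fb'=\diag\fb$ for a Borel subalgebra $\fb$ of $\gC$. Apply Lemma \ref{lem:sard} to $(G\times G,\diag G)$ and the single Borel subalgebra $\fb\oplus\fb$, which contains $\fb'$. We obtain $K$ such that
\begin{equation}
\label{eqn:span2}
\fb'+(h\fb\oplus h\fb)+\kC=\gC\oplus\gC\qquad\text{for all }h\in G_\C.
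\end{equation}

Let $(X_1,X_2)\in\Obar\times\Obar$ be orthogonal to $\fb'$, which means that $X_1+X_2\in\fb^\perp$. By \eqref{eqn:span2}, it suffices to show that $X_1$ and $X_2$ lie in the nilradical of one Borel subalgebra $h\fb$.

This is clear if one of them is zero. Otherwise each is a highest root vector of some Borel subalgebra. Any two Borel subalgebras contain a common Cartan subalgebra, so $X_1$ and $X_2$ are root vectors for the same Cartan subalgebra, say with roots $\beta_1$ and $\beta_2$. If $\beta_2=-\beta_1$, then
\[
\kappa(X_1+X_2,X_1+X_2)=2\kappa(X_1,X_2)\neq0,
\]
which is impossible because $X_1+X_2$ is nilpotent. Hence $\beta_1$ and $\beta_2$ are equal or linearly independent, and some positive system contains both.
\end{proof}

\subsection{Proof of Theorems in Section \ref{sec:intro}}

\begin{proof}[Proof of Theorems \ref{thm:rest} and \ref{thm:tensor}]
Every non-zero nilpotent orbit other than $\Omin$ has dimension greater than $2n(\gC)$. So $\operatorname{DIM}(\Pi)=n(\gC)$ forces $\mathcal{V}(\Pi)=\Obar$, and Theorem \ref{thm:rest} follows from Theorem \ref{thm:geom} (1) and Proposition \ref{prop:crit}.

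The annihilator of $\Pi_1\boxtimes\Pi_2$ contains $\operatorname{Ann}\Pi_1\otimes1$ and $1\otimes\operatorname{Ann}\Pi_2$, whence $\mathcal{V}(\Pi_1\boxtimes\Pi_2)\subset\Obar\times\Obar$. Theorem \ref{thm:tensor} now follows from Theorem \ref{thm:geom} (2) and Proposition \ref{prop:crit}.
\end{proof}

\begin{remark}
(1)\enspace
The proof of Theorem \ref{thm:rest} uses the involution only to know that $G_\C'$ is a reductive algebraic group with finitely many orbits on $\mathbb{P}(\Omin)$. The theorem therefore holds for every real reductive subgroup $G'$ with this property. This includes all $G'$ for which $G_\C'$ is a spherical subgroup of $G_\C$.

\noindent(2)\enspace
The coisotropy theorem \cite[Thm.\ 23]{K1} was not needed, but it also follows quickly. A subspace of codimension at most one in a symplectic vector space is coisotropic. Since $G_\C'$ has an open orbit on $\mathbb{P}(\Omin)$, its generic orbits in $\Omin$ have codimension at most one. The same bound holds for $\diag G_\C$ acting on $\Omin\times\Omin$. Indeed, the pair of highest and lowest root lines has an open orbit in $\mathbb{P}(\Omin)\times\mathbb{P}(\Omin)$, and a maximal torus fixes this pair while scaling the lines non-trivially.

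\noindent(3)\enspace
Continuity is used in Proposition \ref{prop:crit} to pass to a generic $K$. The argument thus concerns symmetry breaking operators, as do Theorems \ref{thm:rest} and \ref{thm:tensor}. It does not recover the bound on algebraic $(\mathfrak{g}',K')$-homomorphisms that \cite{Ki2} also provides.
\end{remark}

\end{document}
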